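\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Rzd}{\Rz^{3\times3}_{\rm dev}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HN}{H^2_{\rm N}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Global solutions for the thermomechanical quasi-static\\ evolution of shape-memory materials in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional Souza--Auricchio model for shape-memory alloys, with a gradient term, coupled to the full energy balance. The transformation is rate-independent, latent and dissipated heat are both retained, and there is no viscosity. We prove that global strong solutions with bounded temperature exist for data of any size, under explicit conditions on the material constants. The main condition is the positivity of the adiabatic tangent modulus. We show that strong solutions can fail to exist when this modulus is negative somewhere.
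\end{abstract}

\section{Introduction}

Shape-memory alloys recover large strains by means of a solid--solid phase transformation which is driven by both stress and temperature. The transformation in turn exchanges latent heat and dissipates energy. A loaded specimen therefore changes its own temperature, and with it the stress at which it transforms. This feedback is part of the operation of every shape-memory actuator or damper.

A standard macroscopic description is the model of {\sc Souza et al.} \cite{SMZ} and {\sc Auricchio \& Petrini} \cite{AP1,AP2}; see \cite{GS} for a survey. Let $u$ be the displacement, $z$ the deviatoric transformation strain, and $\theta$ the absolute temperature. The free energy density is
$$
c\,\theta(1-\log\theta)+\frac12\C(\epsi(u)-z):(\epsi(u)-z)+f(\theta)|z|+c_2|z|^2+I(z)+\frac\nu2|\nabla z|^2 .
$$
Here $\C$ is the elasticity tensor, $I$ is the indicator function of the ball $\{|z|\le c_3\}$, and $c,c_2,c_3,\nu$ are positive. The function $f$ is a Clausius--Clapeyron law $b(\theta-\theta_M)_+$ with a rounded corner. Given a positively $1$-homogeneous dissipation density $D$ and a conductivity $\kappa>0$, the evolution is governed by
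\begin{gather}
\sigma=\C(\epsi(u)-z)\quad\text{is in equilibrium with the applied loads},\label{equi}\\
\partial D(\dot z)+\partial\big(f(\theta)|\cdot|+I\big)(z)+2c_2z-\nu\Delta z\ni\sigma_{\rm dev},\label{flow}\\
\big(c-\theta f''(\theta)|z|\big)\dot\theta-\kappa\Delta\theta=D(\dot z)+\theta f'(\theta)\,\partial_t|z|+r-k\theta .\label{heat}
\end{gather}
The term $r-k\theta$ describes external heating and cooling.

The analysis of the model was started by {\sc Auricchio, Mielke \& Stefanelli} \cite{AMS}, who solved \eqref{equi}--\eqref{flow} at constant temperature within the energetic theory of {\sc Mielke \& Theil} \cite{MT}. Temperatures that vary but are prescribed in advance were treated by {\sc Mielke \& Petrov} \cite{MP} and {\sc Mielke et al.} \cite{MPP}. The coupled problem was solved in one space dimension by {\sc Krej\v c\'\i\ \& Stefanelli} \cite{KS1,KS2}, who also proved that it is ill-posed if the corner of $f$ is not rounded. In three dimensions, {\sc Roub\'\i\v cek} \cite{Rou} coupled rate-independent processes to heat transfer in viscous solids, with an entropy that does not depend on the internal variable. The closest three-dimensional result is due to {\sc Paoli \& Petrov} \cite{PP}. They include latent heat, but add viscosity to both \eqref{equi} and \eqref{flow}, smooth the energy in $z$, and let the heat capacity grow at least linearly with $\theta$. To our knowledge, no existence result is available for \eqref{equi}--\eqref{heat} in more than one dimension.

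The difficulty is that the flow rule bounds $\dot z$ only in terms of $\dot\theta$, while the heat equation bounds $\dot\theta$ only in terms of $\dot z$. Moreover, the latent heat $\theta f'(\theta)$ is unbounded, and it is not small compared with the hardening. The behavior of this loop turns out to be decided by the {\it adiabatic tangent modulus}
\begin{equation}\label{mod}
a(\theta,m,x):=2c_2+f(\theta)\frac{1-x^2}{m}+\frac{f'(\theta)\,x\,\big(\theta f'(\theta)\,x+R\big)}{c-\theta f''(\theta)\,m},
\end{equation}
defined for $\theta>0$, $0<m\le c_3$, and $|x|\le1$, where $R:=\max_{|\omega|=1}D(\omega)$. For $D=R|\cdot|$, this is the stress rate needed to move $z$ at unit speed, without heat exchange, when $|z|=m$ and $x$ is the cosine of the angle between $z$ and $\dot z$.

Assume that the heat capacity $c-\theta f''(\theta)|z|$ is positive and that $bc_3\le c$. The second condition follows from the first unless the corner of $f$ is spread over temperatures differing by a factor larger than $2.7$. We prove the following (Theorems \ref{main} and \ref{non}).

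\begin{description}
\item[\quad(existence)] If $\inf a>0$, then \eqref{equi}--\eqref{heat} has a global strong solution with bounded temperature, for loads and initial data of any size.
\item[\quad(non-existence)] If $\inf a<0$ and $D=R|\cdot|$, there are homogeneous data, affine in time, for which no strong solution exists on any time interval.
\end{description}

The proof rests on two consequences of the flow rule. First, although $|z|$ is not smooth, its curvature stiffens the material enough to give $\partial_t|z|$ some spatial compactness. This makes the feedback a lower-order effect on bounded ranges of temperature. Second, $|z|$ is bounded and almost subharmonic, and its Laplacian dominates both that curvature and $f(\theta)$ in the transformed region. This yields a Hardy inequality with constant $c_3$, which controls the feedback at high temperature.

We combine these facts with an estimate of the Fisher information of the temperature. The use of this quantity in thermomechanics is due to {\sc Bies \& Cie\'slak} \cite{BC}; see also \cite{BCF}. The inequalities in Lemma \ref{fisher} are variants of known ones \cite{GST,JM,Win}, and Lemma \ref{hardy} is proved by the classical ground-state substitution.

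We do not address uniqueness, the case $\nu=0$, thermal expansion, or heat exchange through the boundary. Section \ref{math} collects the assumptions. Section \ref{reg} introduces a regularized problem, and Section \ref{est} contains the estimates. Existence is proved in Section \ref{evo} and non-existence in Section \ref{loss}.

\section{Mathematical formulation}\label{math}

\paragraph{Reference configuration and spaces.} Let $\Omega\subset\Rz^3$ be a bounded connected open set of class $C^2$, and let $Q:=\Omega\times(0,T)$. We write $\Rzd$ for the symmetric trace-free tensors and set $Z:=H^1(\Omega;\Rzd)$. The space $\HN$ consists of the scalar or tensor fields in $H^2(\Omega)$ with zero normal derivative on $\partial\Omega$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and $\|\cdot\|_p$ to $L^p(\Omega)$. Integrals without a specified domain are taken over $\Omega$.

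\paragraph{Dissipation potential.} The function $D:\Rzd\to[0,\infty)$ is convex and positively $1$-homogeneous, and $\D(z):=\int D(z)$. Recall that $\xi\in\partial D(\omega)$ if and only if $\xi\in\partial D(0)$ and $\xi:\omega=D(\omega)$. In this case $|\xi|\le R$.

\paragraph{Thermal coupling.} The function $f\in C^3(\Rz)$ is convex and non-negative. It is constant on $(-\infty,\theta_1]$ and $f'=b>0$ on $[\theta_2,\infty)$, where $0<\theta_1<\theta_2$. With $a$ as in \eqref{mod}, the conditions on the material are
\begin{align}
&C(\theta,m):=c-\theta f''(\theta)m>0\quad\text{for all }\theta>0,\ 0\le m\le c_3,\tag{H1}\label{H1}\\
&\inf a>0,\tag{H2}\label{H2}\\
&bc_3\le c.\tag{H3}\label{H3}
\end{align}
Integrating \eqref{H1} gives $bc_3<c\log(\theta_2/\theta_1)$. Hence \eqref{H3} is automatic if $\log(\theta_2/\theta_1)\le1$. Since $y(\theta y+R)\ge-R^2/(4\theta)$, condition \eqref{H2} holds whenever
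$$R^2<8c_2\theta_1\min C .$$
For orientation, take the orders of magnitude $c=3$ MPa/K, $b=5$ MPa/K, $c_3=0.05$, $c_2=250$ MPa, $R=50$ MPa, and $\theta_1=250$ K. Then $bc_3/c<0.1$ and $R^2/(8c_2\theta_1c)<0.01$.

\paragraph{Load and traction.} The tensor $\C$ is symmetric and positive definite. We prescribe a displacement $u^{\rm Dir}\in H^1(0,T;H^1(\Omega;\Rz^3))$ on a relatively open set $\Gamma_{\rm Dir}\subset\partial\Omega$, and a total load $\ell\in H^1(0,T;(H^1(\Omega;\Rz^3))')$. The case $\Gamma_{\rm Dir}=\emptyset$ is allowed if $\ell(t)$ vanishes on rigid motions; $u$ is then understood modulo these. Relation \eqref{equi} means that $u=u^{\rm Dir}$ on $\Gamma_{\rm Dir}$ and $\int\sigma:\epsi(\varphi)=\langle\ell,\varphi\rangle$ for all $\varphi\in H^1(\Omega;\Rz^3)$ vanishing there.

By Korn's inequality this determines $u(t)$ from $z(t)$, and
$$\sigma_{\rm dev}=g(t)-Az .$$
Here $g\in H^1(0,T;L^2(\Omega;\Rzd))$ is the deviatoric stress for $z=0$, and $-Az$ is the deviatoric part of the stress $\sigma[z]$ generated by $z$ for zero data. Since $(Az,z')=\int\C^{-1}\sigma[z]:\sigma[z']$, the operator $A$ is bounded, symmetric, and non-negative on $L^2$. We may thus eliminate $u$. We set
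\begin{gather*}
\Q(z):=(Az,z)+2c_2\|z\|^2+\nu\|\nabla z\|^2,\\
\E(t,\theta,z):=\tfrac12\Q(z)-(g(t),z)+\int\big(f(\theta)|z|+I(z)\big).
\end{gather*}
Let $\A:Z\to Z'$ be the operator of the form $\Q$. Then $\A z\in L^2$ if and only if $z\in\HN$, and in this case $\A z=Az+2c_2z-\nu\Delta z$.

\paragraph{Thermal data and initial state.} For some $\theta_*\in(0,\theta_1]$ we require
$$
r,k\in L^\infty(Q),\quad k\ge0,\quad r\ge k\theta_*,\qquad
\theta_0\in H^1(\Omega)\cap L^\infty(\Omega),\quad\theta_0\ge\theta_* .
$$
The initial state $z_0\in Z$ is {\it stable}, that is, it minimizes $\E(0,\theta_0,\cdot)+\D(\cdot-z_0)$.

\paragraph{Strong solutions.} A {\it strong solution} is a pair
\begin{gather*}
z\in H^1(0,T;Z)\cap L^\infty(0,T;\HN),\\
\theta\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;\HN)\cap L^\infty(Q),\qquad\theta\ge\theta_*,
\end{gather*}
with $(z,\theta)(0)=(z_0,\theta_0)$, such that \eqref{heat} and
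\begin{equation}\label{strong}
\xi+\A z+\eta=g,\qquad\xi\in\partial D(\dot z),\qquad\eta\in\partial\big(f(\theta)|\cdot|+I\big)(z)
\end{equation}
hold almost everywhere in $Q$ for some $\xi,\eta\in L^2(Q)$. The last inclusion alone implies
\begin{equation}\label{chain}
\eta:\dot z=f(\theta)\,\partial_t|z|\quad\text{a.e. in }Q,
\end{equation}
because $t'\mapsto f(\theta(x,t))|z(x,t')|-\eta(x,t):z(x,t')$ is minimal at $t'=t$.

The thermal part of the internal energy and the entropy are
$$e(\theta,m):=c\,\theta+\big(f(\theta)-\theta f'(\theta)\big)m,\qquad s(\theta,m):=c\log\theta-f'(\theta)m .$$
With $m=|z|$, equation \eqref{heat} is equivalent to each of
\begin{equation}\label{bal}
\dot e-\kappa\Delta\theta=D(\dot z)+f(\theta)\dot m+r-k\theta,\qquad
\theta\dot s-\kappa\Delta\theta=D(\dot z)+r-k\theta .
\end{equation}

\paragraph{Normalization.} Dividing all energies by $c$ and rescaling time leaves \eqref{H1}--\eqref{H3} invariant. In Sections \ref{reg}--\ref{evo} we assume these conditions and take $c=\kappa=1$. Then $C\le1$, and $C=1$ for $\theta\notin(\theta_1,\theta_2)$. We fix $C_*,\delta_0\in(0,1)$ such that $C(\theta,m)\ge C_*$ for $0\le m\le c_3+\delta_0$. The letter $K$ denotes constants that depend only on $\Omega$, $T$, the material, and the data. Any further dependence is shown by a subscript.

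\section{The regularized problem}\label{reg}

For small $\rho>0$ let
$$N(z):=\sqrt{\rho^2+|z|^2},\qquad P(z):=\frac{(N(z)-c_3)_+^2}{2\rho},\qquad\pi(\theta):=\max\{\theta_*,\min\{\theta,1/\rho\}\}.$$
The functions $N$ and $P$ are convex and have Lipschitz gradients. We write $N'$ and $N''$ for the gradient and Hessian of $N$ at $z$, and from now on $m:=N(z)$. Thus $|N'|\le1$ and
$$\dot m=N':\dot z,\qquad N''[\dot z,\dot z]=\frac{|\dot z|^2-\dot m^2}{m},\qquad N''[\nabla z,\nabla z]:=\sum_jN''[\partial_jz,\partial_jz].$$
Setting $\lambda:=f(\pi(\theta))+(m-c_3)_+/\rho$ and $\widetilde C:=\max\{C(\theta,m),C_*\}$, we consider
\begin{gather}
\rho\dot z+\xi+\A z+\lambda N'=g,\qquad\xi\in\partial D(\dot z),\label{rflow}\\
\widetilde C\dot\theta-\Delta\theta=D(\dot z)+\pi(\theta)f'(\theta)\dot m+r-k\pi(\theta).\label{rheat}
\end{gather}
The boundary conditions are of Neumann type, $\theta(0)=\theta_0$, and $z(0)=z_0^\rho$ is the minimizer of $\E_\rho+\D(\cdot-z_0)$, where
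$$\E_\rho(z):=\tfrac12\Q(z)-(g(0),z)+\int\big(f(\theta_0)N(z)+P(z)\big).$$
We always assume $1/\rho\ge\|\theta_0\|_\infty$.

\begin{lemma}[Initial data]\label{init}
As $\rho\to0$, we have $z_0^\rho\to z_0$ in $Z$ and $\int P(z_0^\rho)\to0$.
\end{lemma}

\begin{proof}
Since $P(z_0)\le\rho/2$, minimality gives
$$\E_\rho(z_0^\rho)+\D(z_0^\rho-z_0)\le\E_\rho(z_0)\to\E(0,\theta_0,z_0).$$
Hence $z_0^\rho$ is bounded in $Z$ and $\int P(z_0^\rho)\le K$. Any weak cluster point $\bar z$ satisfies $|\bar z|\le c_3$ and $\E(0,\theta_0,\bar z)+\D(\bar z-z_0)\le\E(0,\theta_0,z_0)$. By stability and strict convexity, $\bar z=z_0$. The displayed inequality then gives $\limsup\big(\frac12\Q(z_0^\rho)+\int P(z_0^\rho)\big)\le\frac12\Q(z_0)$, which proves both claims.
\end{proof}

\begin{lemma}[Existence for $\boldsymbol{\rho>0}$]\label{exrho}
Problem \eqref{rflow}--\eqref{rheat} has a solution with $z,\theta\in H^1(0,T;L^2)\cap L^2(0,T;\HN)$ and $\theta\ge\theta_*$. Moreover, $\dot z\in H^1(0,T;L^2)\cap L^\infty(0,T;Z)$, $\dot z(0)=0$, and for almost every $t$
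\begin{equation}\label{rate}
\frac\rho2\ddt\|\dot z\|^2+\Q(\dot z)+\int\big(\dot\lambda\dot m+\lambda N''[\dot z,\dot z]\big)=(\dot g,\dot z).
\end{equation}
\end{lemma}

\begin{proof}
By \cite{CV}, for each $G\in L^2(Q)$ the inclusion $\rho\dot z+\partial D(\dot z)+\A z\ni G$ with $z(0)=z_0^\rho$ has a solution in $H^1(0,T;L^2)\cap L^2(0,T;\HN)$. Testing the difference of two such inclusions by $\dot z_1-\dot z_2$ gives
\begin{equation}\label{contr}
\rho\int_0^t\|\dot z_1-\dot z_2\|^2+\Q\big(z_1(t)-z_2(t)\big)\le\frac1\rho\int_0^t\|G_1-G_2\|^2 .
\end{equation}
The term $\lambda N'=f(\pi(\theta))N'(z)+P'(z)$ is globally Lipschitz in $(\theta,z)$. By the contraction principle, \eqref{rflow} is therefore uniquely solvable when $\theta$ is replaced by a given $\tilde\theta\in L^2(Q)$. The map $\tilde\theta\mapsto z$ is continuous into $H^1(0,T;L^2)$ and has bounded range.

Evaluate $\widetilde C$ and the right-hand side $F$ of \eqref{rheat} at $(\tilde\theta,z)$, and write the resulting linear equation as $\dot\theta-\Delta\theta=F+(1-\widetilde C)\dot\theta$. For the heat equation with zero initial datum, the $L^2(Q)$ norm of the time derivative is at most that of the source. As $0\le1-\widetilde C\le1-C_*$, a second contraction argument yields a unique $\theta$, bounded in $H^1(0,T;L^2)\cap L^2(0,T;\HN)$ independently of $\tilde\theta$.

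If $\tilde\theta$ converges in $L^2(Q)$, so do $F$ and $\widetilde C$. Hence $\tilde\theta\mapsto\theta$ is continuous on $L^2(Q)$ and has relatively compact range, and Schauder's theorem gives a solution. On $\{\theta<\theta_*\}$ we have $\widetilde C=1$ and $F\ge0$. Testing by $\min\{\theta-\theta_*,0\}$ shows that $\theta\ge\theta_*$.

Extend $z$, $\theta$, and $g$ to negative times by their initial values. The Euler--Lagrange equation for $z_0^\rho$ shows that \eqref{rflow} remains true, since $\partial D(z_0^\rho-z_0)\subset\partial D(0)$. Moreover, $G:=g-\lambda N'$ belongs to $H^1(-1,T;L^2)$. Applying \eqref{contr} to $z$ and its time translates gives $\dot z\in H^1(-1,T;L^2)\cap L^\infty(-1,T;Z)$. In particular $\dot z(0)=0$.

It follows that $\xi=G-\rho\dot z-\A z\in H^1(0,T;Z')$. For almost every $t$, the function $t'\mapsto\langle\xi(t'),\dot z(t)\rangle$ attains its maximum $\D(\dot z(t))$ at $t'=t$. Thus $\langle\dot\xi,\dot z\rangle=0$, which is \eqref{rate}.
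\end{proof}

\paragraph{Removing the truncations.} Fix one such solution for each $\rho$. For $B\ge1$ define
$$Y(t):=\rho\max_{[0,t]}\|\dot z\|^2+\int_0^t\|\dot z\|_Z^2,\qquad T_B:=\max\{t\le T:\ Y(t)\le B\}.$$
The function $Y$ is continuous and $Y(0)=0$. Our aim is to bound $Y(T_B)$ independently of $B$.

For almost every $t$ we have $m\in\HN$ and $\Delta m=N''[\nabla z,\nabla z]+N':\Delta z$. Multiplying \eqref{rflow} by $N'$ and using $z:N'\ge0$, we obtain the basic inequality
\begin{equation}\label{sub}
\nu\Delta m\ge\nu N''[\nabla z,\nabla z]+\lambda|N'|^2-p,\qquad p:=\rho|\dot z|+R+|g-Az| .
\end{equation}

\begin{lemma}[Pointwise bounds]\label{trunc}
Given $B\ge1$ and $\delta\in(0,\delta_0]$, there is $\rho_0(B,\delta)>0$ such that, for $\rho\le\rho_0(B,\delta)$ and almost everywhere on $(0,T_B)$,
$$\rho\|\dot z\|\le1,\qquad m\le c_3+\delta,\qquad\|(m-c_3)_+\|\le K_B\,\rho,\qquad\theta\le K_B<1/\rho .$$
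In particular $\pi(\theta)=\theta$ and $\widetilde C=C(\theta,m)$ there.
\end{lemma}

\begin{proof}
We have $\rho\|\dot z\|\le\sqrt{\rho B}\le1$ for small $\rho$, and hence $\|p\|\le K_B$. On $\{m>c_3\}$ we have $|N'|^2=1-\rho^2/m^2\ge1/2$. So \eqref{sub} implies
$$-\nu\Delta m+\frac{(m-c_3)_+}{2\rho}\le p .$$
Let $U\in\HN$ solve $-\nu\Delta U+U/(2\rho)=p$. Then $U\ge0$, $\|U\|\le2\rho\|p\|$, and $\nu\|\Delta U\|\le\|p\|$. Testing the difference by $(m-c_3-U)_+$ gives $m-c_3\le U$. The bounds on $m$ follow, since
$$\|U\|_\infty\le K\|U\|^{1/4}\|U\|_{H^2}^{3/4}\le K_B\,\rho^{1/4}.$$

The right-hand side of \eqref{rheat} is at most $F:=K(1+|\dot z|)\pi(\theta)$. Let $W$ solve the Neumann problem $\dot W-\Delta W=F$ with $W(0)=\max\{\theta_2,\|\theta_0\|_\infty\}$. Since $W\ge\theta_2$, we have $\widetilde C=1$ on $\{\theta>W\}$. Testing by $(\theta-W)_+$ gives $\pi(\theta)\le\theta\le W$.

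The Neumann heat semigroup maps $L^6(\Omega)$ to $L^\infty(\Omega)$ with norm at most $Kt^{-1/4}$ for $t\le T$ \cite{Dav}. As $F\in L^2(0,T;L^6)$, the function $W$ is bounded. Duhamel's formula and the Cauchy--Schwarz inequality yield
$$\|W(t)\|_\infty^2\le K+K\int_0^t\big(1+\|\dot z\|_Z^2\big)\|W\|_\infty^2 .$$
Gronwall's lemma gives $W\le K_B$ on $(0,T_B)$.
\end{proof}

\section{A priori estimates}\label{est}

In this section $\rho\le\rho_0(B,\delta)$, and we work on $(0,T_B)$. The constants $K$ and $K_\delta$ depend on neither $B$ nor $\rho$, and $K$ does not depend on $\delta$. We abbreviate $f=f(\theta)$, $f'=f'(\theta)$, and $C=C(\theta,m)$.

\begin{lemma}[Energy and entropy]\label{first}
We have
$$\|\theta\|_1+\|z\|_Z+\|p\|\le K,\qquad\int_0^{T_B}\|\nabla\log\theta\|^2\le K .$$
\end{lemma}

\begin{proof}
By Lemma \ref{trunc}, the identities \eqref{bal} hold with $m=N(z)$. Integrate the first over $\Omega$ and add \eqref{rflow} tested by $\dot z$. This gives
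$$\ddt\Big(\int\big(e(\theta,m)+P(z)\big)+\tfrac12\Q(z)-(g,z)\Big)\le\int r-(\dot g,z).$$
Both $m$ and $f-\theta f'$ are bounded. Lemma \ref{init} and Gronwall's lemma thus bound $\|\theta\|_1$ and $\|z\|_Z$, and hence $\|p\|$. The second identity in \eqref{bal} gives $\ddt\int s\ge\|\nabla\log\theta\|^2-\int k$. We conclude by noting that $-K\le s\le\theta$.
\end{proof}

The next lemma uses the constraint on $z$ to control the singular terms.

\begin{lemma}[Hardy inequality]\label{hardy}
Let $V:=N''[\nabla z,\nabla z]+f|N'|^2/\nu$. For almost every $t$ and all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{hardyeq}
\int V\varphi^2\le(c_3+3\delta)\|\nabla\varphi\|^2+K_\delta\|\varphi\|^2 .
\end{equation}
In particular, $\int N''[\nabla z,\nabla z]\le K_\delta$.
\end{lemma}

\begin{proof}
The function $\psi:=c_3+2\delta-m\in\HN$ takes values in $[\delta,c_3+2\delta]$. By \eqref{sub}, it satisfies $V\le-\Delta\psi+p/\nu$. For smooth $\varphi$, testing by $\varphi^2/\psi$ gives
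\begin{align*}
\frac1{c_3+2\delta}\int V\varphi^2&\le\int\Big(2\frac\varphi\psi\nabla\varphi\cdot\nabla\psi-\frac{\varphi^2}{\psi^2}|\nabla\psi|^2\Big)+\frac1{\nu\delta}\int p\varphi^2\\
&\le\|\nabla\varphi\|^2+K_\delta\|\varphi\|_4^2 .
\end{align*}
The claim follows from the compactness of the embedding $H^1(\Omega)\subset L^4(\Omega)$ and density.
\end{proof}

\paragraph{Two functional inequalities.} The following two lemmas do not involve the evolution.

\begin{lemma}[Dissipation of the Fisher information]\label{fisher}
Let $v\in\HN$ satisfy $v\ge v_0$ for a constant $v_0>0$. Set $w:=|\nabla v|^2/v$ and $J:=\|\nabla^2v\|^2$. Then, for all $v_1>v_0$ and $\delta>0$,
\begin{gather}
\|w\|^2\le11J,\qquad\int w\Delta v\ge-\frac38J,\qquad\int_{\{v<v_1\}}w^2\le11\Big(\frac{v_1}{v_0}-1\Big)^2J,\label{fi1}\\
\big|\,\|\Delta v\|^2-J\,\big|\le\delta J+K_\delta\|\nabla v\|^2 .\label{fi2}
\end{gather}
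\end{lemma}

\begin{proof}
Let $n:=\nabla v/|\nabla v|$ where $\nabla v\ne0$, and let $\Pi_\pm:=1_2\pm2n\otimes n$, with $1_2$ the identity. Then $|\Pi_+|^2=11$ and $|\Pi_-|^2=3$. The field $w\nabla v$ lies in $W^{1,1}$, is tangential on $\partial\Omega$, and has divergence $w\,\nabla^2v:\Pi_+-w^2$. Therefore $\|w\|^2=\int w\,\nabla^2v:\Pi_+$, which gives the first inequality. Since $\Pi_++\Pi_-=2\cdot1_2$, we also get
$$\int w\Delta v=\frac12\|w\|^2+\frac12\int w\,\nabla^2v:\Pi_-\ge\frac12\|w\|^2-\frac{\sqrt3}2\|w\|J^{1/2}\ge-\frac38J .$$
The third inequality follows from
$$\int_{\{v<v_1\}}|\nabla v|^4=\int(v_1-v)_+|\nabla v|^2\,\nabla^2v:\Pi_+\le(v_1-v_0)\Big(11J\int_{\{v<v_1\}}|\nabla v|^4\Big)^{1/2}.$$
Finally, $\|\Delta v\|^2-J$ is the boundary integral of the second fundamental form evaluated at $\nabla v$ \cite[Thm.~3.1.1.1]{Gri}. Its modulus is at most $K\int_{\partial\Omega}|\nabla v|^2$, and compactness of the trace gives \eqref{fi2}.
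\end{proof}

\begin{lemma}[Interpolation]\label{inter}
For $y\in\HN$, $G\in W^{1,1}(\Omega)\cap L^6(\Omega)$, and $\tau\in(0,1]$,
$$\Big|\int G\Delta y\Big|\le K\big(\tau\|G\|_{W^{1,1}}\big)^{2/5}\|G\|_6^{3/5}\|\Delta y\|+\frac K\tau\|G\|_6\|\nabla y\| .$$
\end{lemma}

\begin{proof}
Extend $G$ to $\Rz^3$ by an operator that is bounded on both $W^{1,1}$ and $L^6$ \cite[Ch.~VI]{Ste}. Let $G_\tau$ be its mollification at scale $\tau$. On $\Omega$ we have
$$\|G-G_\tau\|_1\le K\tau\|G\|_{W^{1,1}},\qquad\|G-G_\tau\|_6+\tau\|\nabla G_\tau\|\le K\|G\|_6 .$$
Now write $\int G\Delta y=\int(G-G_\tau)\Delta y-\int\nabla G_\tau\cdot\nabla y$ and use $\|\cdot\|\le\|\cdot\|_1^{2/5}\|\cdot\|_6^{3/5}$.
\end{proof}

\paragraph{The main estimate.} We shall monitor
$$v:=\sqrt{\theta+\delta^{-2}},\qquad E:=\|\nabla v\|^2,\qquad J:=\|\nabla^2v\|^2,\qquad w:=|\nabla v|^2/v .$$
Up to a factor, $E$ is the Fisher information of the shifted temperature. The shift makes the variation of the heat capacity harmless. Since $\theta$ is bounded on $(0,T_B)$ and $\|\nabla\theta\|_4^2\le K\|\theta\|_\infty\|\theta\|_{H^2}$, we have $v\in H^1(0,T_B;L^2)\cap L^2(0,T_B;\HN)$.

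\begin{lemma}[Bound on the rates]\label{key}
There are $\delta\in(0,\delta_0]$ and $K_0$ such that, for every $B\ge1$ and all sufficiently small $\rho$, depending on $B$,
$$Y(T_B)+\int_0^{T_B}J\le K_0 .$$
\end{lemma}

\begin{proof}
Let $h:=r-k\theta$, so that $|h|\le K\theta$. The heat equation reads
\begin{equation}\label{thetadot}
C\dot\theta=\Delta\theta+\theta f'\dot m+D(\dot z)+h .
\end{equation}
The value of $\delta$ will be chosen at the end.

\smallskip
{\it Step 1: the flow rule.} We have $\lambda\ge f$ and $\dot\lambda=f'\dot\theta+1_{\{m>c_3\}}\dot m/\rho$. Inserting \eqref{thetadot} into \eqref{rate} gives
$$\frac\rho2\ddt\|\dot z\|^2+\nu\|\nabla\dot z\|^2+\int q\le(\dot g,\dot z)-\int\frac{f'}C\dot m\,(\Delta\theta+h),$$
where
$$q:=2c_2|\dot z|^2+fN''[\dot z,\dot z]+1_{\{m>c_3\}}\frac{\dot m^2}\rho+\frac{f'\dot m\,\big(\theta f'\dot m+D(\dot z)\big)}C .$$
If $m\le c_3$ and $\dot z\ne0$, then $q\ge a(\theta,m,-|\dot m|/|\dot z|)\,|\dot z|^2$, and \eqref{H2} applies. If $m>c_3$, then
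$$\frac{|f'\dot m D(\dot z)|}C\le\frac{\dot m^2}\rho+K\rho|\dot z|^2,$$
so that $q\ge c_2|\dot z|^2$ for small $\rho$. In both cases we also have $q\ge fN''[\dot z,\dot z]-K|\dot z|^2$. A convex combination of these bounds gives $\gamma\in(0,c_2]$, independent of $\delta$, $B$, and $\rho$, such that
$$q\ge\gamma\big(|\dot z|^2+fN''[\dot z,\dot z]\big).$$
Let $\theta_3:=\max\{\theta_2,5R^2/(2c_2)\}$. On $\{\theta\ge\theta_3\}$ we have $C=1$ and $f'=b$, and Young's inequality gives the more precise bound
$$q\ge c_2|\dot z|^2+fN''[\dot z,\dot z]+\tfrac9{10}b^2\theta\dot m^2 .$$
Accordingly, define
\begin{gather*}
S_0^2:=\|\dot z\|^2+\int_{\{\theta<\theta_3\}}fN''[\dot z,\dot z],\qquad
S_1^2:=\nu\|\nabla\dot z\|^2+\int_{\{\theta\ge\theta_3\}}fN''[\dot z,\dot z],\\
S_2^2:=b^2\int_{\{\theta\ge\theta_3\}}\theta\dot m^2,\qquad S^2:=S_0^2+S_1^2+S_2^2 .
\end{gather*}
Then $\|\dot z\|_Z+\|\sqrt\theta\,\dot m\|\le KS$, and $\int|\dot mh|\le K\|\theta\|_1^{1/2}\|\sqrt\theta\,\dot m\|\le KS$ by Lemma \ref{first}. We have proved that
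\begin{equation}\label{one}
\frac\rho2\ddt\|\dot z\|^2+\gamma S_0^2+S_1^2+\frac9{10}S_2^2\le-\int\frac{f'}C\dot m\,\Delta\theta+\delta S^2+K_\delta\big(1+\|\dot g\|^2\big).
\end{equation}

\smallskip
{\it Step 2: the heat equation.} We have $\dot\theta=2v\dot v$ and $\Delta\theta=2v(\Delta v+w)$. Since $\dot E=-2\int\dot v\Delta v$, equation \eqref{thetadot} gives
\begin{equation}\label{Edot}
2\dot E=-4\int\frac{\Delta v\,(\Delta v+w)}C-2\int\Delta v\;\frac{\theta f'\dot m+D(\dot z)+h}{Cv}.
\end{equation}
Observe that $0\le1/C-1\le K1_{\{\theta<\theta_2\}}$ and $\Delta v\,(\Delta v+w)\ge-w^2/4$. Apply \eqref{fi1} with $v_0=1/\delta$ and $v_1=(\theta_2+\delta^{-2})^{1/2}$, for which $v_1/v_0-1\le\theta_2\delta^2/2$. The first term on the right of \eqref{Edot} is then at most
$$-4\|\Delta v\|^2+\tfrac32J+K\delta^4J .$$
Since $v\ge\max\{\sqrt\theta,1/\delta\}$, the fraction in the last integral of \eqref{Edot} is bounded in modulus by
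$$1_{\{\theta\ge\theta_3\}}\,b\sqrt\theta\,|\dot m|+K\delta|\dot z|+K\sqrt\theta .$$
Its $L^2$ norm is thus at most $S_2+K\delta S+K$. Using $2\|\Delta v\|S_2\le\frac54\|\Delta v\|^2+\frac45S_2^2$ and \eqref{fi2}, we get
\begin{equation}\label{two}
2\dot E+\frac54J\le\frac45S_2^2+K\delta\,(J+S^2)+K_\delta(1+E).
\end{equation}

\smallskip
{\it Step 3: the coupling at high temperature.} It remains to estimate the integral in \eqref{one}. Since $f$ is eventually affine with slope $b$, we can choose $\theta_4=\theta_4(\delta)\ge\theta_3$ such that
\begin{equation}\label{hot}
v^2\le2\theta\quad\text{and}\quad bv^2\le(1+\delta)f\qquad\text{for }\theta\ge\theta_4 .
\end{equation}
Define
$$\chi(\theta):=\min\Big\{1,\ \delta\Big(\log\frac{\theta+\delta^{-2}}{\theta_4+\delta^{-2}}\Big)_+\Big\},\qquad
\alpha(\theta,m):=\big(1-\chi(\theta)\big)\frac{f'(\theta)}{C(\theta,m)} .$$
Then $\chi=0$ for $\theta\le\theta_4$, $\chi=1$ for $\theta$ above some $\theta_5=\theta_5(\delta)$, and $0\le\chi'\le\delta/v^2$. Moreover, $f'/C=b\chi+\alpha$.

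For almost every $t$ we have $\chi\dot m\in H^1(\Omega)$, and
\begin{equation}\label{parts}
-b\int\chi\dot m\,\Delta\theta=b\int\chi'|\nabla\theta|^2\dot m+b\int\chi\nabla\theta\cdot\nabla\dot m .
\end{equation}
As $|\nabla\theta|^2=4v^3w$, the first term on the right is at most $4\sqrt2\,\delta\|w\|S_2\le K\delta(J+S^2)$. For the second, we have $\partial_j\dot m=N':\partial_j\dot z+N''[\partial_jz,\dot z]$, whence
\begin{equation}\label{gradm}
|\nabla\dot m|\le|N'|\,|\nabla\dot z|+N''[\nabla z,\nabla z]^{1/2}N''[\dot z,\dot z]^{1/2}.
\end{equation}
Where $f>0$, the right-hand side is at most $(V/f)^{1/2}\big(\nu|\nabla\dot z|^2+fN''[\dot z,\dot z]\big)^{1/2}$. Using $\nabla\theta=2v\nabla v$ and \eqref{hot}, we see that the last term in \eqref{parts} is at most
$$2S_1\Big((1+\delta)\,b\int V|\nabla v|^2\Big)^{1/2}\le\frac9{10}S_1^2+\frac{10}9(1+\delta)\,b\int V|\nabla v|^2 .$$
Now apply \eqref{hardyeq} with $\varphi=|\nabla v|$, and recall that $bc_3\le1$ by \eqref{H3}. This gives
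\begin{equation}\label{three}
-b\int\chi\dot m\,\Delta\theta\le\frac9{10}S_1^2+\frac{10}9J+K\delta\,(J+S^2)+K_\delta E .
\end{equation}

\smallskip
{\it Step 4: the coupling at bounded temperature.} Let $G:=\alpha(\theta,m)\dot m$, so that $\|G\|_6\le KS$. The function $\alpha$ is Lipschitz on $[\theta_*,\infty)\times[0,c_3+\delta_0]$ and vanishes for $\theta\ge\theta_5$. Since $f\ge0$ on $\Rz$, Taylor's formula gives $(f')^2\le2f\sup f''$. Hence $|\alpha|\le K\min\{1,\sqrt f\}$, and \eqref{gradm} yields
$$|\nabla G|\le K_\delta\big(|\nabla\log\theta|+|\nabla z|\big)|\dot z|+K|\nabla\dot z|+KN''[\nabla z,\nabla z]^{1/2}\big(fN''[\dot z,\dot z]\big)^{1/2}.$$
By Lemmas \ref{first} and \ref{hardy},
$$\|G\|_{W^{1,1}}\le K_\delta\,\mu S,\qquad\text{where }\mu:=1+\|\nabla\log\theta\| .$$

Let $y:=\Theta(\theta)$, where $\Theta$ is smooth, equals the identity below $\theta_5+1$, and is constant above $\theta_5+2$. Then $y\in\HN$ and $G\Delta\theta=G\Delta y$. Moreover,
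$$\|\nabla y\|\le K_\delta E^{1/2},\qquad\|\Delta y\|\le K_\delta\big(\|\Delta v\|+\|w\|\big)\le K_\delta J^{1/2}.$$
Lemma \ref{inter} with $\tau=\tau_0/\mu$, where $\tau_0\in(0,1]$, gives
$$\Big|\int G\Delta\theta\Big|\le K_\delta\,\tau_0^{2/5}SJ^{1/2}+K_\delta\,\tau_0^{-1}\mu SE^{1/2}.$$
Choosing $\tau_0$ small in terms of $\delta$, we obtain
\begin{equation}\label{four}
\Big|\int\alpha\dot m\,\Delta\theta\Big|\le\delta\,(J+S^2)+K_\delta\,\mu^2E .
\end{equation}

\smallskip
{\it Step 5: conclusion.} Add \eqref{one} and \eqref{two}, and insert \eqref{three} and \eqref{four}. Since $\frac54-\frac{10}9=\frac5{36}$, the result is
\begin{multline*}
\ddt\Big(2E+\frac\rho2\|\dot z\|^2\Big)+\gamma S_0^2+\frac1{10}S_1^2+\frac1{10}S_2^2+\frac5{36}J\\
\le K\delta\,(J+S^2)+K_\delta\big(\mu^2E+1+\|\dot g\|^2\big).
\end{multline*}
Neither $\gamma$ nor $K$ depends on $\delta$. We fix $\delta$ so small that $K\delta\le\frac12\min\{\gamma,\frac1{10}\}$. By Lemma \ref{first}, $\int_0^{T_B}\mu^2\le K$. Moreover, $E(0)\le K$ and $\dot z(0)=0$. Gronwall's lemma completes the proof.
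\end{proof}

\section{The evolution problem}\label{evo}

\begin{theorem}[Global existence]\label{main}
Assume \eqref{H1}--\eqref{H3}. For every $T>0$ and all data as in Section \ref{math}, problem \eqref{equi}--\eqref{heat} has a strong solution on $[0,T]$.
\end{theorem}

\begin{proof}
Take $B:=K_0+1$ in Lemma \ref{key}. For small $\rho$ we have $Y(T_B)<B$, and so $T_B=T$ by continuity. We now label the regularized solutions by $\rho$.

By Lemmas \ref{trunc} and \ref{key}, $z_\rho$ is bounded in $H^1(0,T;Z)$, $\theta_\rho$ is bounded in $L^\infty(Q)$, and $\eta_\rho:=\lambda_\rho N'(z_\rho)$ is bounded in $L^\infty(0,T;L^2)$. Equation \eqref{rflow} then bounds $z_\rho$ in $L^\infty(0,T;\HN)$. The identity $\Delta\theta_\rho=2v(\Delta v+w)$, together with \eqref{fi1} and \eqref{thetadot}, bounds $\theta_\rho$ in $H^1(0,T;L^2)\cap L^2(0,T;\HN)$.

Along a subsequence, $z_\rho\to z$ and $\theta_\rho\to\theta$ weakly-$*$ in these spaces, strongly in $L^2(Q)$, and almost everywhere. We may also assume that
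$$\xi_\rho\rightharpoonup\xi,\qquad\eta_\rho\rightharpoonup\eta,\qquad D(\dot z_\rho)\rightharpoonup d\qquad\text{weakly in }L^2(Q).$$
Then $m_\rho\to|z|\le c_3$ strongly and $\dot m_\rho\rightharpoonup\partial_t|z|$ weakly in $L^2(Q)$. The initial conditions hold, $\theta\ge\theta_*$, and $\xi+\A z+\eta=g$. By convexity, $\xi\in\partial D(0)$ and
\begin{equation}\label{order}
\xi:\dot z\le D(\dot z)\le d\quad\text{a.e. in }Q .
\end{equation}

For a constant tensor $\hat z$ with $|\hat z|\le c_3$, convexity also gives
$$f(\theta_\rho)N(\hat z)+P(\hat z)\ge f(\theta_\rho)m_\rho+\eta_\rho:(\hat z-z_\rho).$$
Here $P(\hat z)\le\rho/2$. Passing to the weak limit in $L^1(Q)$, for a countable dense set of $\hat z$, we get $\eta\in\partial(f(\theta)|\cdot|+I)(z)$ almost everywhere. In particular \eqref{chain} holds.

Testing \eqref{rflow} by $\dot z_\rho$ yields
$$\int_QD(\dot z_\rho)\le\int_Q\big(g:\dot z_\rho-f(\theta_\rho)\dot m_\rho\big)+\int P(z_0^\rho)+\tfrac12\Q(z_0^\rho)-\tfrac12\Q(z_\rho(T)).$$
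By Lemma \ref{init}, weak lower semicontinuity, and \eqref{chain},
$$\int_Qd\le\int_Q(g-\eta):\dot z+\tfrac12\Q(z_0)-\tfrac12\Q(z(T))=\int_Q\xi:\dot z .$$
Hence equality holds throughout \eqref{order}. This proves both \eqref{strong} and $d=D(\dot z)$. Finally, the coefficients in \eqref{thetadot} converge boundedly almost everywhere, so the weak limit of that equation is \eqref{heat}.
\end{proof}

These solutions satisfy global stability as in \cite{AMS}, together with the balance laws of thermodynamics.

\begin{corollary}[Stability and balance laws]
For every $t\in[0,T]$, the state $z(t)$ minimizes $\E(t,\theta(t),\cdot)+\D(\cdot-z(t))$. Moreover, for almost every $t$,
\begin{gather*}
\ddt\Big(\int e(\theta,|z|)+\tfrac12\Q(z)-(g,z)\Big)=\int(r-k\theta)-(\dot g,z),\\
\ddt\int s(\theta,|z|)=\int\Big(\kappa\frac{|\nabla\theta|^2}{\theta^2}+\frac{D(\dot z)+r-k\theta}\theta\Big).
\end{gather*}
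\end{corollary}

\begin{proof}
By \eqref{strong} and convexity,
$$\E(t,\theta,\hat z)-\E(t,\theta,z)\ge-(\xi,\hat z-z)\ge-\D(\hat z-z)$$
for all $\hat z\in Z$ and almost every $t$. By continuity, the resulting inequality extends to every $t$. The two identities follow from \eqref{strong}, \eqref{chain}, and \eqref{bal}.
\end{proof}

\section{Loss of adiabatic stability}\label{loss}

We now show that \eqref{H2} cannot be dispensed with. Neither heat conduction nor the gradient term helps when it fails. The result excludes all strong solutions, not only spatially homogeneous ones.

\begin{theorem}[Non-existence]\label{non}
Assume \eqref{H1}, and let $D=R|\cdot|$ with $R>0$, $\Gamma_{\rm Dir}=\emptyset$, and $r=k=0$. Suppose that $a(\theta_0,m_0,x)\le0$ for some numbers $\theta_0>0$, $m_0\in(0,c_3)$, and $x\in[-1,1]$. Choose unit tensors $n,\omega\in\Rzd$ with $n:\omega=x$, and apply the boundary traction of the uniform stress
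$$\Sigma(t):=\big(2c_2m_0+f(\theta_0)\big)n+(R+t)\,\omega .$$
Then $z_0:=m_0n$ is stable at the temperature $\theta_0$, but no strong solution starts from $(z_0,\theta_0)$, however small $T>0$ is.
\end{theorem}

\begin{proof}
Here $g=\Sigma$. The operator $A$ vanishes on constant tensors, since these are symmetric gradients. Thus $\Sigma(0)-\A z_0-f(\theta_0)n=R\omega\in\partial D(0)$, and $z_0$ is stable by convexity.

Suppose that a strong solution exists, and set
$$\zeta:=z-z_0,\qquad\vartheta:=\theta-\theta_0,\qquad\Lambda(t):=\int_0^t\|\dot z\|_1 .$$
The $H^1$ regularity in time implies that, as $t\to0$,
\begin{equation}\label{small}
\int_0^t\big(\|\dot z\|_Z+\|\dot\theta\|\big)+\|\zeta(t)\|_Z+\|\vartheta(t)\|=o(\sqrt t\,).
\end{equation}
Interpolating with the $H^2$ bound gives $\|\zeta(t)\|_\infty\to0$. For small $t$ we therefore have $m_0/2<|z|<c_3$, and \eqref{strong} becomes
\begin{equation}\label{xi}
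\xi-R\omega=t\omega-\A\zeta-\Big(f(\theta)\frac z{|z|}-f(\theta_0)n\Big).
\end{equation}
By \eqref{small}, $\|\xi-R\omega\|_{Z'}=o(\sqrt t\,)$. The inclusion $\xi\in\partial D(\dot z)$ gives $R\dot z=|\dot z|\,\xi$, and $\|\,|\dot z|\,\|_{H^1}\le\|\dot z\|_Z$. Consequently
$$\int\zeta(t)=\Lambda(t)\,\omega+\frac1R\int_0^t\!\!\int|\dot z|\,(\xi-R\omega)=\Lambda(t)\,\omega+o(t).$$

In the Taylor expansions that follow, the quadratic remainders have integral $o(t)$ by \eqref{small}. First, $\int(|z|-m_0)=x\Lambda+o(t)$. Next, integrating the first identity in \eqref{bal} over $\Omega\times(0,t)$ gives
$$\int\big(e(\theta,|z|)-e(\theta_0,m_0)\big)=R\Lambda+f(\theta_0)\,x\Lambda+o(t).$$
Since $\partial_\theta e=C$ and $\partial_me=f-\theta f'$, this means that
$$C(\theta_0,m_0)\int\vartheta=\big(\theta_0f'(\theta_0)\,x+R\big)\Lambda+o(t).$$
Finally, $|\xi|\le R$ implies $\omega:(\xi-R\omega)\le0$. Test \eqref{xi} by the constant $\omega$ and expand. For almost every small $t$ we obtain
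\begin{align*}
0&\ge|\Omega|\,t-2c_2\,\omega:\!\int\zeta-\frac{f(\theta_0)}{m_0}(\omega-xn):\!\int\zeta-f'(\theta_0)\,x\int\vartheta+o(t)\\
&=|\Omega|\,t-a(\theta_0,m_0,x)\,\Lambda(t)+o(t)\ \ge\ |\Omega|\,t+o(t).
\end{align*}
This is a contradiction.
\end{proof}

If $\inf a<0$, then by continuity $a$ is negative at some point with $m_0<c_3$. Theorems \ref{main} and \ref{non} thus combine as follows.

\begin{corollary}[Threshold]
Let $D=R|\cdot|$ with $R>0$, and assume that the heat capacity is positive and $\log(\theta_2/\theta_1)\le1$. If $\inf a>0$, global strong solutions exist for all data. If $\inf a<0$, there are data for which not even a local strong solution exists.
\end{corollary}

The borderline case $\inf a=0$ is covered by Theorem \ref{non} only when the infimum is attained with $m<c_3$. We do not know whether \eqref{H3} is needed when $\log(\theta_2/\theta_1)>1$.

\end{document}
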